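\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title[Fukasawa's bound for the number of Galois points]{A short proof of Fukasawa's bound for the number of Galois points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\begin{abstract}
A smooth point of a plane curve is called Galois when projecting from it makes the curve a Galois covering of a line.
Fukasawa bounded the number of such points, when it is finite, by the degree of the flex divisor, and showed that exactly the Hermitian and Ballico--Hefez curves reach the bound.
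We give a shorter proof of both statements, in every characteristic, by comparing the projection with the dual map along the ramification divisor.
No classification of curves or of finite groups is used.
\end{abstract}
\maketitle

\section{Introduction}
The study of {\it Galois points} goes back to H. Yoshihara (\cite{miura-yoshihara, yoshihara}).
We fix an algebraically closed field $K$ of characteristic $p \ge 0$ and an irreducible curve $C \subset \PP^2$ of degree $d \ge 4$ and geometric genus $g$.
A smooth point $P \in C$ is a Galois point if $K(C)$ is Galois over the subfield given by the projection from $P$.
The number of these points is written $\delta(C)$.

For smooth curves, $\delta(C)$ was determined by Miura and Yoshihara \cite{miura-yoshihara, yoshihara} for $p=0$, and by Homma \cite{homma2} and Fukasawa \cite{fukasawa1} for $p>0$.
Fukasawa and Hasegawa \cite{fukasawa-hasegawa} proved that $\delta(C)=\infty$ exactly when $d$ is a power of $p>0$ and $C$ is projectively equivalent to $y=x^d$.
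Following \cite{fukasawa4}, we refer to this exception as (FH).
A first bound for the other curves, with $p \ne 2$, appeared in \cite{fukasawa3}.
Later work gives finer information under extra hypotheses, such as $p=0$ and $g \ge 1$ (\cite{fukasawa5}), or that two Galois points are fixed by their own Galois groups (\cite{klt}).

The generic order of contact $M(C)$ is the intersection multiplicity of $C$ with its tangent line at a general point.
Our purpose is to give a simpler proof of the main theorem of \cite{fukasawa4}.

\begin{theorem}[Fukasawa] \label{main}
Outside the case (FH), we have
$$ \delta(C) \le (M(C)+1)(2g-2)+3d. $$
The two sides are equal precisely when $p>0$, $q=d-1$ is a power of $p$, and $C$ is, up to projective equivalence,
\begin{itemize}
\item[(1)] the Fermat curve of degree $q+1$ (the Hermitian curve), or
\item[(2)] the curve parametrized by $(s^{q+1}:(s+t)^{q+1}:t^{q+1})$ (the Ballico--Hefez curve).
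\end{itemize}
\end{theorem}

For reflexive curves, the proof yields a smaller bound.

\begin{corollary} \label{reflexive}
If $p \ne 2$ and $M(C)=2$, in particular if $p=0$, then
$$\delta(C) \le 2g+2d-3.$$
\end{corollary}

The idea is easiest to state when $C$ has no singular branch.
Let $P$ be a Galois point and $R_P$ the ramification divisor of the projection, which is invariant under the Galois group.
The dual map $\gamma$ pulls the line dual to $P$ back to $R_P+2P$.
If $M(C) \ge 3$, this pull-back is divisible by $M(C)$, so the group must fix $P$.
Thus $P$ is a total flex.
This gives the bound, and shows at once that equality forces $d=M(C)+1$.
If $M(C)=2$, we use that $\gamma$ agrees with the projection on the {\it scheme} $R_P$.
The dual curve then has singularities in proportion to $\deg R_P$, whatever the ramification indices are, tame or wild.

These two observations replace most of the case analysis of \cite{fukasawa4}, including the separate treatment of $d=5, 7, 9, 11$.
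We also dispense with the following results used there: Kaji's theorem on the genus of the dual curve \cite{kaji}, the list of finite subgroups of ${\rm PGL}(2,K)$, the classification of curves with $M(C) \ge d-1$ and of their Galois points (\cite{ballico-hefez, fukasawa2, homma1}), and the determination of $\delta(C)$ for smooth curves.
Beyond the general theory of curves, we quote only Facts \ref{flexes} and \ref{contact}, both of which \cite{fukasawa4} also uses.

The plan of counting flexes and singularities of the dual curve is Fukasawa's (\cite{fukasawa3, fukasawa4}).
So are Lemma \ref{two} and, in substance, Proposition \ref{cusp} and its proof.
We prove both in full.

\section{Preliminaries}
We put $M=M(C)$ and
$$ N=(M+1)(2g-2)+3d. $$
Since $M \le d$, we have $N \ge d-2 \ge 2$.
A smooth point $P$ of $C$ is identified with its preimage under the normalization $r:\hat{C} \to C$.
Its tangent line is $T_P$, and $I_P=\ord_P r^*T_P$.

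Locally on $\hat{C}$, write $r=(r_0, r_1, r_2)$ with regular functions having no common zero, and let $r'$ be the derivative with respect to a local parameter.
Let $B$ be the divisor of common zeros of the three components of $r \times r'$.
Its support is the set of singular branches, so it contains no smooth point of $C$.
After this common factor is removed, $r \times r'$ defines the dual map
$$\gamma=(\gamma_0:\gamma_1:\gamma_2): \hat{C} \to \check{\PP}^2,$$
whose image is the dual curve $C^*$.
Let $D$ be the degree of the pull-back of a line by $\gamma$.

The lines through a point $S \in \PP^2$ form a line $\check{S} \subset \check{\PP}^2$, and we view the projection from $S$ as a morphism $\pi_S: \hat{C} \to \check{S}$.
For $\ell \in \check{S}$ we have
$$ r^*\ell=E_S+\pi_S^*\ell, $$
where the fixed part $E_S$ has support $r^{-1}(S)$, and its degree is the multiplicity of $C$ at $S$.
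For a smooth point $P$ we have $E_P=P$, so $\pi_P$ has degree $d-1$ and has ramification index $I_P-1$ at $P$.
When $\pi_S$ is separable, $\Ram(\pi_S)$ denotes its ramification divisor (the different).
Parts (1) and (2) of the next lemma are classical.

\begin{lemma} \label{polar}
Let $S \in \PP^2$.
\begin{itemize}
\item[(1)] The map $\pi_S$ is inseparable if and only if $C^*=\check{S}$.
\item[(2)] If $\pi_S$ is separable, then $\gamma^*\check{S}+B=\Ram(\pi_S)+2E_S$. In particular,
$$ D=2g-2+2d-\deg B. $$
\item[(3)] If $P \in C$ is smooth and $\pi_P$ is separable, then
$$ R_P:=\Ram(\pi_P)-B=\gamma^*\check{P}-2P $$
is an effective divisor of degree $D-2$.
The morphisms $\gamma$ and $\pi_P$ to $\check{\PP}^2$ have the same restriction to the closed subscheme $R_P \subset \hat{C}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $S=(0:0:1)$ and write $(r_0, r_1)=(hu_0, hu_1)$, where $h$ is a local equation of $E_S$.
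Then $\pi_S=(u_1:-u_0:0)$, and the last component of $r \times r'$ is $h^2(u_0u_1'-u_1u_0')$.
This gives (1) and (2), the value of $D$ coming from the Riemann--Hurwitz formula.

Now let $S=P$.
The first expression for $R_P$ is non-negative at $P$, and the second is non-negative elsewhere.
From $\sum \gamma_ir_i=0$ we get
$$ \gamma_0u_0+\gamma_1u_1=-r_2\gamma_2/h. $$
So $\gamma_2$ and $\gamma_0u_0+\gamma_1u_1$ are both multiples of $\gamma_2/h^2$, a local equation of $R_P$.
Hence $(\gamma_0, \gamma_1, \gamma_2)$ and $(u_1, -u_0, 0)$ are proportional on $R_P$.
\end{proof}

For $x \in \hat{C}$, let $0<j_1(x)<j_2(x)$ be the three values taken by $\ord_x r^*\ell$ as $\ell$ runs over all lines.

\begin{fact}[{\cite[Section 1, Theorem 1.5]{stohr-voloch}}] \label{flexes}
We have $j_2(x) \ge M$ for every $x$, and there is an effective divisor $W$ of degree $N$ on $\hat{C}$ with
$$ \ord_x W \ge (j_1(x)-1)+(j_2(x)-M). $$
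In particular, $\Supp B \subset \Supp W$, and $\ord_PW \ge I_P-M \ge 0$ at a smooth point $P$.
\end{fact}

\begin{fact}[{\cite[Section 3]{hefez-kleiman}, \cite[Proposition 1.5]{pardini}}] \label{contact}
If $p \ne 2$ and $M=2$, then $\gamma: \hat{C} \to C^*$ is birational.
In all other cases $p>0$, and $M$ is the inseparable degree of this map, hence a power of $p$.
\end{fact}

\section{Basic propositions on Galois points}
Let $\Delta$ be the set of Galois points.
For $P \in \Delta$, the Galois group $G_P$ acts on $\hat{C}$, preserves $\Ram(\pi_P)$, and is transitive on each fiber of $\pi_P$.
Thus every line $\ell \ni P$ satisfies
\begin{equation} \label{fiber}
r^*\ell=P+eA,
\end{equation}
where the reduced divisor $A$ is a $G_P$-orbit and $e \deg A=d-1$.

\begin{lemma}[{cf. \cite[Lemma 2.5]{fukasawa3}}] \label{two}
If a line $\ell$ contains two Galois points, then $r^*\ell$ is reduced.
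Consequently, the sets $\gamma(\Supp R_P)$, $P \in \Delta$, are pairwise disjoint, and so are the sets $\Supp R_P$.
\end{lemma}

\begin{proof}
Write $r^*\ell=P+eA=Q+e'A'$ as in \eqref{fiber}, with $P \ne Q$ and $e \le e'$.
The coefficient of $Q$ is $e$, and it is also $1$ or $e'+1$.
So $e=1$ and $\deg A \ge 3$.
Comparing coefficients at a point of $A$ other than $P$ and $Q$ gives $e'=1$.
Then $P$ also has coefficient one, and $r^*\ell$ is reduced.

If $x \in \Supp R_P$, then $\gamma(x)=\pi_P(x)$ is a branch point of $\pi_P$.
This line therefore contains $P$ and no other Galois point.
\end{proof}

\begin{proposition}[{cf. \cite[Proposition 3.4]{fukasawa4}}] \label{cusp}
If $B \ne 0$ and $C$ has no point of multiplicity $d-1$, then $\delta(C) \le 2g+2d-4$.
\end{proposition}

\begin{proof}
Let $S \in r(\Supp B)$ have multiplicity $m$, so that $2 \le m \le d-2$.
For $P \in \Delta$, let $\ell_P$ be the line joining $P$ and $S$.
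The singular branch forces $r^*\ell_P=P+eA$ with $e \ge 2$, so the lines $\ell_P$ are distinct by Lemma \ref{two}.

Suppose that $S$ can be chosen with $\pi_S$ separable.
The effective divisor $\pi_S^*\ell_P-P=eA-E_S$ has degree $d-m-1>0$.
Each of its points lies over $S$ or is a ramification point of $\pi_S$.
Hence
$$ \delta(C) \le m+\deg \Ram(\pi_S)=m+2g-2+2(d-m) \le 2g+2d-4. $$

Otherwise, by Lemma \ref{polar}(1), $C^*=\check{S}$ and all of $B$ lies over $S$.
Suppose that $P \in \Delta$.
By Lemma \ref{polar}(3), $\Ram(\pi_P)=B+R_P$ is supported in the single fiber over $\ell_P=T_P$.
The index $I_P-1$ along this fiber is prime to $p$, because $I_P$ is the index at $P$ of the inseparable map $\pi_S$.
Thus $\deg \Ram(\pi_P)<d-1$, whereas this degree is $2g+2d-4$.
So $\Delta$ is empty in this case.
\end{proof}

This allows us to work under the following condition.
\begin{itemize}
\item[$(*)$] $\delta(C) \ge 2$, and either $B=0$ or $C$ has a point of multiplicity $d-1$.
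\end{itemize}
By B\'ezout's theorem, a point of multiplicity $d-1$ is the only singular point of $C$.

\begin{proposition} \label{reduction}
If $M<d$ and $\delta(C) \ge N$, then $(*)$ holds.
\end{proposition}

\begin{proof}
We may assume that $B \ne 0$.
Then $\Supp W$ contains fewer than $N$ smooth points, so $I_P=M$ for some $P \in \Delta$.
The index $M-1$ is a proper divisor of $d-1$, whence $2M \le d+1$ and
$$ N=2g(M+1)+3d-2M-2 \ge 2g+2d-3. $$
By Proposition \ref{cusp}, $C$ has a point of multiplicity $d-1$.
\end{proof}

\begin{proposition} \label{invariant}
Under $(*)$, the divisor $R_P$ is $G_P$-invariant for every $P \in \Delta$, and it meets $B$ for at most one $P \in \Delta$.
\end{proposition}

\begin{proof}
This is clear if $B=0$.
Otherwise, let $S$ be the point of multiplicity $d-1$.
Then $E_S$ is a fiber of $\pi_P$ for every $P \in \Delta$.
So $r^{-1}(S)$, which contains $\Supp B$, is an orbit of every $G_P$.
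For distinct $P, Q \in \Delta$, Lemma \ref{two} gives
$$ B=\min\{\Ram(\pi_P), \Ram(\pi_Q)\}. $$
Hence $B$ has a constant coefficient along $r^{-1}(S)$, and $B$ and $R_P$ are $G_P$-invariant.
If $R_P$ meets $B$, then it contains the whole orbit $r^{-1}(S)$.
By Lemma \ref{two}, this happens for at most one $P$.
\end{proof}

\section{The case where $M(C) \ge 3$}
Here $q:=M$ is a power of $p$, by Fact \ref{contact}.
In the first three subsections we assume that $\delta(C) \ge N$, allowing $\delta(C)=\infty$.
The main step is Subsection \ref{bound}.
The other subsections give direct proofs of the special cases of \cite{ballico-hefez, fukasawa2, homma1, homma2} that we need.
They use familiar devices: the correspondence cut out by tangent lines, and the fact that the partial derivatives of the equation are $q$-th powers (compare \cite{hefez, pardini}).

\subsection{The case where $q<d$} \label{bound}
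Condition $(*)$ holds by Proposition \ref{reduction}.
Let $P \in \Delta$.
Since $\gamma$ has inseparable degree $q$, every coefficient of $\gamma^*\check{P}$ is divisible by $q$.
Hence
$$ R_P \equiv -2P \pmod q. $$
As $q \ge 3$, the point $P$ is the only one whose coefficient in $R_P$ is not divisible by $q$.
By Proposition \ref{invariant}, $G_P$ fixes $P$, that is, $I_P=d$.
Fact \ref{flexes} now gives
$$ (d-q)\,\delta(C) \le N \le \delta(C). $$
Therefore $\delta(C)=N$ and $d=q+1$.
Moreover $W=\sum_{P \in \Delta}P$, so $B=0$.

\subsection{The case where $q=d$}
We show that $C$ is in the case (FH).
The divisors $r^*T_x=qx$, for general $x$, are linearly equivalent.
Since the $q$-torsion of $\Pic^0(\hat{C})$ is finite, $g=0$.
Choose a coordinate $t$ on $\hat{C}$ with a Galois point $P$ at $t=\infty$.
The lines of $\PP^2$ correspond to a three-dimensional space $V$ of polynomials of degree at most $q$, which contains $(t-a)^q$ for general $a$.
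So $V=\langle 1, f, t^q \rangle$ with $\deg f<q$.
Then $f$ represents $\pi_P$ and has degree $q-1$.

The group $G_P$ fixes $\infty$ and has order prime to $p$, so it also fixes the barycenter of an orbit in the affine line.
Translate $t$ to make this point $0$.
Then $G_P=\{t \mapsto \zeta t \mid \zeta^{q-1}=1\}$ and $V=\langle 1, t^{q-1}, t^q\rangle$.
With $u=1/t$, the curve is $(1:u:u^q)$.
The projection from the point $u=a$ is $(u-a)^{q-1}$, which is Galois for every $a \in K$.
Thus $\delta(C)=\infty$.

\subsection{The curves attaining the bound}
We return to the conclusion of Subsection \ref{bound}: $d=q+1$, $B=0$ and $\delta(C)=N=d(2g+1) \ge 4$.

The equation $\sum \gamma_i(x)r_i(y)=0$ defines a divisor on $\hat{C} \times \hat{C}$ whose restriction to each $\{x\} \times \hat{C}$ is $r^*\gamma(x)$.
It contains the diagonal with multiplicity $q$.
The remainder contains no $\{x\} \times \hat{C}$ and has degree one on each, so it is the graph of a morphism $\phi: \hat{C} \to \hat{C}$.
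This morphism fixes every Galois point, and hence is not constant.
Restricting the divisor to the fibers of the two projections, we obtain
\begin{equation} \label{residual}
r^*\gamma(x)=qx+\phi(x), \qquad \gamma^*\check{S}=qy+\phi^*y \quad \text{for } S=r(y).
\end{equation}
In particular $\deg \phi=D-q=2g+q$, and every fiber $\phi^*y$ is divisible by $q$.

Suppose that $g=0$.
Then $\phi$ is purely inseparable of degree $q$.
In a coordinate $t$ for which $0, 1, \infty$ are Galois points, we have $\phi(t)=t^q$.
By \eqref{residual}, the tangent line at $t=a$ corresponds to the polynomial
\begin{equation} \label{tangent}
(t-a)^q(t-a^q)=t^{q+1}-a^q(t^q+t)+a^{2q}.
\end{equation}
These polynomials span $\langle 1, t^q+t, t^{q+1} \rangle=\langle 1, (1+t)^{q+1}, t^{q+1}\rangle$.
So $C$ is the curve (2).

Suppose that $g>0$.
By \eqref{residual}, both $\phi_*$ and $\phi^*$ act on $\Pic^0(\hat{C})$ as multiplication by $-q$.
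Their composite is multiplication by $\deg \phi$, so $2g+q=q^2$.
Thus $2g=(d-1)(d-2)$, and $C$ is smooth.
Since $g \ge 3$, the Riemann--Hurwitz formula shows that $\phi$ is purely inseparable.
Given $S \in C$, write $S=\phi(x)$.
Then
$$ \gamma^*\check{S}=qS+q^2x=q\, r^*T_x. $$
Let $F(X,Y,Z)$ define $C$ and let $S=(s_0:s_1:s_2)$.
The left side is cut out by the polar $s_0F_X+s_1F_Y+s_2F_Z$.
A form of degree less than $d$ is determined up to a scalar by its divisor on $C$.
So this polar is the $q$-th power of a linear form defining $T_x$.
As $C$ spans the plane, $F_X$, $F_Y$ and $F_Z$ are all $q$-th powers.

Choose coordinates in which $(0:1:0)$ and $(0:0:1)$ are Galois points, with tangent lines $Z=0$ and $Y=0$ respectively.
Then $F_Y=bZ^q$, $F_Z=cY^q$ and $F_X=L^q$ for a linear form $L$.
By Euler's identity,
$$ F=XL^q+bYZ^q+cY^qZ. $$
Each of the two tangent lines meets $C$ only at its point of contact, so $L$ is a multiple of $X$.
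After scaling the coordinates,
\begin{equation} \label{hermitian}
F=X^{q+1}+YZ^q+Y^qZ.
\end{equation}
All non-degenerate Hermitian forms in three variables over $\FF_{q^2}$ are equivalent, so $C$ is the curve (1).

\subsection{The converse}
Let $q \ge 3$ be a power of $p$.
By Subsection \ref{bound}, it suffices to check that the curves (1) and (2) satisfy $d=q+1$, $M=q$ and $\delta(C) \ge N$.

For the smooth curve \eqref{hermitian} we have $\gamma=(X^q:Z^q:Y^q)$, so $M=q$ and $N=q^3+1$.
The point $(0:1:0)$ is Galois, since $y^q+y=-x^{q+1}$ defines a Galois extension of $K(x)$.
The unitary group moves it to each of the $q^3+1$ points of $C(\FF_{q^2})$.

The curve (2) is equivalent to $(1:t^q+t:t^{q+1})$.
This parametrization is birational because $q$ and $q+1$ are coprime, so $d=q+1$.
By \eqref{tangent}, $M=q$ and $N=q+1$.
The point $t=\infty$ is smooth, and its projection $t^q+t$ is Galois.
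The group ${\rm PGL}(2, \FF_q)$ commutes with $\phi(t)=t^q$, so it permutes the divisors $qx+\phi(x)$, which span the linear system.
It therefore acts on $C$ by projective transformations, and the $q+1$ points of $\PP^1(\FF_q)$ are Galois points.

\section{The case where $M(C)=2$}
We must show that $\delta(C)<N=6g+3d-6$.
By Proposition \ref{reduction} we may assume $(*)$, and we do so in this section.
For $\ell \in C^*$, let $\mathcal{O}_\ell$ be the local ring of $C^*$, let $\widetilde{\mathcal{O}}_\ell$ be its normalization, and put $\lambda(\ell)=\dim_K \widetilde{\mathcal{O}}_\ell/\mathcal{O}_\ell$.
With $d^*=\deg C^*$, the genus formula gives
\begin{equation} \label{genus}
\sum_{\ell \in C^*} \lambda(\ell) \le \frac{(d^*-1)(d^*-2)}{2}.
\end{equation}

\begin{lemma} \label{class}
We have $D>2$.
\end{lemma}

\begin{proof}
Otherwise $B \ne 0$ and $R_P=0$ for $P \in \Delta$, by Lemma \ref{polar}.
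Then $\pi_P$ is unramified at $P$, so $r^*T_P=2P+Q_1+\dots+Q_{d-2}$ with distinct points $Q_i \ne P$.
These are smooth points, since $T_P$ cannot contain the point of multiplicity $d-1$.
The map $\pi_{Q_1}$ is unramified at $Q_2$, hence separable, and it is ramified at $P$.
So $D-2=\deg R_{Q_1}>0$, a contradiction.
\end{proof}

Let $\Delta'$ be the set of $P \in \Delta$ for which $R_P$ does not meet $B$.
By Proposition \ref{invariant}, $\delta(C) \le \#\Delta'+\deg B$.
Hence, by Lemma \ref{polar}(2),
\begin{equation} \label{goal}
\#\Delta' \le D-1 \quad \text{implies} \quad \delta(C) \le 2g+2d-3<N.
\end{equation}
For $P \in \Delta'$ and $\ell \in \gamma(\Supp R_P)$, write $\pi_P^*\ell=e(x_1+\dots+x_k)$, where $ek=d-1$.
The points $x_i$ have a common coefficient $c \ge e-1 \ge 1$ in $R_P$.
For fixed $P$, the sum of the numbers $kc$ over all these lines $\ell$ is $\deg R_P=D-2$.

\begin{lemma} \label{local}
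Assume that $\gamma^*K(C^*)=\{f^\kappa \mid f \in K(C)\}$, where $\kappa=1$ or $\kappa=p=2$.
Then $\kappa$ divides $c$, and
$$ \lambda(\ell) \ge \frac{kc}{\kappa}-\left\lceil \frac{c}{e} \right\rceil. $$
\end{lemma}

\begin{proof}
The divisor $R_P=\gamma^*\check{P}-2P$ is divisible by $\kappa$.
Let
$$\Lambda=\prod_{i=1}^k \mathcal{O}_{\hat{C}, x_i}/\mathfrak{m}_{x_i}^c$$
be the ring of the part of $R_P$ over $\ell$.
Since $\gamma(x_i)=\ell$, pulling back by $\gamma$ gives a map $\widetilde{\mathcal{O}}_\ell \to \Lambda$.
By the Chinese remainder theorem its image consists of all $\kappa$-th powers in $\Lambda$, and so has dimension $kc/\kappa$.
By Lemma \ref{polar}(3), the image of $\mathcal{O}_\ell$ is $K[v]$, where $v$ is the pull-back by $\pi_P$ of a local parameter of $\check{P}$ at $\ell$.
As $v$ vanishes to order $e$ at every $x_i$, we have $v^j=0$ in $\Lambda$ for $j \ge c/e$.
Thus $\dim K[v] \le \lceil c/e \rceil$.
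\end{proof}

\subsection{The case where $p \ne 2$}
By Fact \ref{contact}, $d^*=D$ and Lemma \ref{local} applies with $\kappa=1$.
If $k \ge 2$, then $\lambda(\ell) \ge (k-1)c$.
If $k=1$, then $e \ge 3$, $c \ge 2$ and $\lambda(\ell) \ge \lfloor 2c/3 \rfloor$.
In both cases $\lambda(\ell) \ge kc/2$.
Different Galois points give different lines $\ell$ by Lemma \ref{two}, so \eqref{genus} yields
$$ \#\Delta' \cdot \frac{D-2}{2} \le \frac{(D-1)(D-2)}{2}. $$
By Lemma \ref{class} and \eqref{goal}, $\delta(C) \le 2g+2d-3<N$.
This also proves Corollary \ref{reflexive}, since when $(*)$ fails, either $\delta(C) \le 1$ or Proposition \ref{cusp} applies.

\subsection{The case where $p=2$}
If $d=4$, then for each $P \in \Delta$ the tame covering $\pi_P$ has $g+2 \ge 2$ ramification points.
They have index three, so they lie in $\Supp W$.
By Lemma \ref{two}, two Galois points can share a ramification point only in $\Supp B$, which has at most one point by $(*)$.
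Hence $\delta(C)+1 \le N$.

Let $d \ge 5$, and suppose that $\delta(C) \ge N$.
Let $\psi$ be the map induced by $\gamma$ from $\hat{C}$ to the normalization of $C^*$.
It is inseparable, so all its ramification indices are at least two.
We claim that $\deg \psi=2$.

By Fact \ref{flexes}, some $P \in \Delta$ has $I_P \le 3$.
If $I_P=2$, then $\ord_P \gamma^*\check{P}=2$.
If $I_P=3$, then $C$ is given near $P$ by $w=u^3+\cdots$ in suitable affine coordinates, and the slope $dw/du \in \gamma^*K(C^*)$ has order two at $P$.
Either way, $\psi$ has index exactly two at $P$.
So a point $x \ne P$ with $\psi(x)=\psi(P)$ would satisfy
$$ \ord_x R_P=\ord_x \gamma^*\check{P} \ge \ord_P\gamma^*\check{P}=\ord_PR_P+2. $$
It would also satisfy $\pi_P(x)=\gamma(x)=T_P=\pi_P(P)$, by Lemma \ref{polar}(3).
This contradicts the $G_P$-invariance of $R_P$.
Hence the fiber of $\psi$ through $P$ is $2P$, which proves the claim.

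Thus $d^*=D/2$, and Lemma \ref{local} applies to every point of $\Delta'$ with $\kappa=2$.
Write $c=2a$.
If $k \ge 2$, then $\lambda(\ell) \ge (k-1)a$.
If $k=1$, then $e \ge 4$, $a \ge 2$ and $\lambda(\ell) \ge \lfloor a/2 \rfloor$.
In both cases $\lambda(\ell) \ge ka/3=kc/6$.
Summing as before,
$$ \#\Delta' \cdot \frac{D-2}{6} \le \frac{(D-2)(D-4)}{8}. $$
By Lemma \ref{class}, $\#\Delta' \le \frac{3}{4}(D-4)<D-1$.
Then \eqref{goal} gives $\delta(C)<N$, a contradiction.
The proof of Theorem \ref{main} is complete. \qed

\end{document}
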